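\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\renewcommand{\H}{\mathbf{H}}
\renewcommand{\u}{\mathbf{u}}
\newcommand{\Je}{\mathbf{J}_e}
\newcommand{\Js}{\mathbf{J}_s}
\newcommand{\bnu}{\boldsymbol\nu}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp boundedness for a spin drift-diffusion system]{Existence and sharp
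boundedness results for a spin drift-diffusion Maxwell-Landau-Lifshitz system
in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spin drift-diffusion model coupled to the Maxwell and Landau-Lifshitz-Gilbert
equations is studied in Lipschitz domains of dimension $d=2,3$ with mixed
boundary conditions. Global weak solutions are shown to exist for physical data of
finite energy and every bounded, measurable, uniformly positive diffusivity.
Bounded initial densities stay bounded on finite time intervals if the diffusivity
is H\"older continuous with an exponent larger than $1-2/d$. This extends a theorem of
Zamponi and J\"ungel for two dimensions and constant diffusivity. The exponent is
optimal: at the endpoint, there are data of finite energy with constant initial
densities for which no bounded weak solution exists on any time interval.
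In three dimensions, boundedness also fails if the diffusivity jumps across a flat
material interface or if the magnetic layer has a nonzero spin polarization.
The upper bounds rest on a multiscale factorization of the diffusivity which is
adapted to the electromagnetic energy density.
\end{abstract}

\keywords{Spin drift-diffusion equations, Maxwell-Landau-Lifshitz system,
global weak solutions, supercritical drift, Moser iteration, unbounded solutions.}

\subjclass[2020]{35K51, 35Q61, 35Q60, 35B45, 82D40.}

\maketitle

\section{Introduction}

A current flowing through a stack of ferromagnetic and nonmagnetic layers carries
spin as well as charge. The spin exerts a torque on the magnetization, and the moving
magnetization acts back on the carriers through the electromagnetic field.
Zamponi and J\"ungel \cite{ZaJu16} described these effects by a spin drift-diffusion
Maxwell-Landau-Lifshitz system and constructed global bounded weak solutions in two
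space dimensions for a constant diffusivity. Actual devices are three-dimensional and
consist of several materials. In this paper, we remove both restrictions from the
existence theory, and we determine the H\"older regularity of the diffusivity which is
needed to keep the densities bounded.

We first recall the model. The device occupies a domain $\Omega\subset\R^d$,
$d\in\{2,3\}$, and $\omega\subset\Omega$ is its ferromagnetic part. The boundary
consists of the contacts $\Gamma_D$ and the insulating part $\Gamma_N$. All vector
fields have three components; if $d=2$, they do not depend on $x_3$.

\smallskip
{\bf Landau-Lifshitz-Gilbert equation.}
The magnetization $\m$ has unit length in $\omega$, is extended by zero to $\Omega$,
and solves the Landau-Lifshitz-Gilbert (LLG) equation
\begin{align}
  & \pa_t\m = \m\times(\Delta\m+\H+\beta\s)
  - \alpha\m\times(\m\times(\Delta\m+\H+\beta\s))\quad\mbox{in }\omega,\ t>0,
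  \label{1.m} \\
  & \na\m\cdot\bnu=0\quad\mbox{on }\pa\omega, \qquad \m(0)=\m^0. \label{1.mbc}
\end{align}
Here $\H$ is the magnetic field, $\s$ the spin density, $\bnu$ the exterior normal,
$\alpha$ the damping constant, and $\beta$ the strength of the spin torque.
Global weak solutions without spin torque were obtained in \cite{AlSo92,Vis85}, and
they need not be unique \cite{AlSo92}. Three-dimensional models with spin
accumulation are analyzed in \cite{AHPP14,DJPS20,GaWa07}. There, the electric current
is prescribed, so that no nonlinear drift term occurs.

\smallskip
{\bf Maxwell equations.}
Given the charge density $\rho$, the current $\Je$, and the doping profile $C(x)$,
the electric and magnetic fields satisfy
\begin{align}
  & \pa_t\E-\curl\H=\Je, \quad \pa_t\H+\curl\E=-\pa_t\m, \label{1.M1} \\
  & \diver\E=\rho-C(x), \quad \diver(\H+\m)=0\quad\mbox{in }\Omega,\ t>0,
  \label{1.M2} \\
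  & \E\times\bnu=0\ \mbox{on }\Gamma_D, \quad
  \H\times\bnu=0,\ \E\cdot\bnu=0\ \mbox{on }\Gamma_N, \quad
  (\E,\H)(0)=(\E^0,\H^0). \label{1.Mbc}
\end{align}
For weak solutions to the Maxwell-LLG system in three dimensions, see
\cite{CFS15,Vis85}. The drift-diffusion Maxwell system without spin and magnetization
was studied by Jochmann, who proved global existence with space-dependent coefficients
\cite{Joc96}, uniqueness and regularity in two dimensions \cite{Joc98a}, and
convergence to stationary states \cite{Joc98b}. In the present system, the source
$\pa_t\m$ is only known to be square integrable. We therefore work with fields of
finite energy, $\E(t)$, $\H(t)\in L^2(\Omega)$.

\smallskip
{\bf Spin drift-diffusion system.}
The densities evolve according to
\begin{align}
  & \pa_t\rho-\diver\Je=0, \quad \pa_t\s-\diver\Js+\gamma\m\times\s=-\s/\tau
  \quad\mbox{in }\Omega,\ t>0, \label{1.rho} \\
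  & \Je=D(x)(\na\rho-\rho\E), \quad \Js=D(x)(\na\s-\s\otimes\E), \label{1.J} \\
  & (\rho,\s)=(\rho_D,0)\ \mbox{on }\Gamma_D, \quad
  \Je\cdot\bnu=0,\ \Js\cdot\bnu=0\ \mbox{on }\Gamma_N, \quad
  (\rho,\s)(0)=(\rho^0,\s^0), \label{1.rhobc}
\end{align}
with the diffusivity $D$, the precession constant $\gamma$, and the relaxation time
$\tau$. This is the case $p=0$ of the model of Possanner and Negulescu \cite{PoNe11}.
For a spin polarization $p\in[0,1)$ and $\u=(\rho,\s)$, their currents read as
\begin{equation}\label{1.Jp}
  (\Je,\Js)=D(x)A(\na\u-\u\otimes\E).
\end{equation}
The symmetric $4\times4$ matrix $A$ is the identity in $\Omega\setminus\omega$.
In $\omega$, the matrix $A=A(\m)$ has the eigenvectors $(1,\pm\m)$ with eigenvalues
$1/(1\pm p)$, and it acts as multiplication by $(1-p^2)^{-1/2}$ on their orthogonal
complement. Coupled to the Poisson equation, this cross-diffusion system was analyzed
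for constant $\m$ in \cite{HoJu20,JNS15} and for a saturated drift velocity in
\cite{Zam14}.

A drift in $L^\infty(0,T;L^2(\Omega))$ is critical for the parabolic scaling if $d=2$
and supercritical if $d=3$. Solutions can still be bounded when the divergence of the
drift vanishes or has a good sign; see \cite{AlDo23,Zha04}. These results do not apply
to \eqref{1.J}, since the drift is $D\E$, whereas \eqref{1.M2} controls the
divergence of $\E$ only.

\smallskip
{\bf Main results.}
We write $\Omega_T=\Omega\times(0,T)$, denote by $\|\cdot\|_q$ the $L^q$ norm in
space, and set $V=\{\phi\in H^1(\Omega):\phi=0\mbox{ on }\Gamma_D\}$.
The Gauss laws, including $\E\cdot\bnu=0$ on $\Gamma_N$, are understood as
\begin{equation}\label{1.gauss}
  \int_\Omega\E\cdot\na\phi\,dx=\int_\Omega(C-\rho)\phi\,dx
  \quad\mbox{for }\phi\in V\cap L^\infty(\Omega), \qquad
  \diver(\H+\m)=0\ \mbox{in }\mathcal{D}'(\Omega).
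\end{equation}
We impose the following hypotheses:
\begin{align}
  & \Omega\mbox{ is a bounded Lipschitz domain},\
  \emptyset\neq\omega\subset\Omega\mbox{ is open and Lipschitz}, \label{hypo.dom} \\
  & \Gamma_N\subset\pa\Omega\mbox{ is relatively open}, \quad
  \Gamma_D=\pa\Omega\setminus\Gamma_N, \quad \alpha,\beta,\gamma,\tau>0,
  \label{hypo.par} \\
  & C,D\in L^\infty(\Omega), \quad D\ge D_*>0, \quad
  0\le\rho_D\in H^1(\Omega)\cap L^\infty(\Omega), \label{hypo.CD} \\
  & \rho^0\ge0, \quad \rho^0\log\rho^0\in L^1(\Omega), \quad \E^0,\H^0\in L^2(\Omega),
  \quad \m^0\in H^1(\omega), \quad |\m^0|=1, \label{hypo.data} \\
  & \s^0\in L^1(\Omega),\mbox{ and the initial data satisfy \eqref{1.gauss}}.
  \label{hypo.ic}
\end{align}
In addition, we need one of the conditions
\begin{enumerate}[(a)]
\item $|\s^0|\le\kappa\rho^0$ for some $\kappa>0$;
\item $D$ is constant and $\s^0\in L^\infty(\Omega)$.
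\end{enumerate}
Condition (a) with $\kappa=1$ says that the initial density matrix is positive
semidefinite, so it holds for all physical data. Condition (b) is included to cover
all data of \cite{ZaJu16}.

As in \cite{Joc96,ZaJu16}, let $W=\{\u\in L^2(\Omega)^3:\curl\u\in L^2(\Omega)^3\}$,
let $W_E$ consist of those $\u\in W$ for which
$\int_\Omega(\u\cdot\curl\vv-\vv\cdot\curl\u)dx=0$ for all
$\vv\in C_0^\infty(\R^d\setminus\overline{\Gamma}_N)^3$, and let $W_H$ consist of those
$\vv\in W$ for which the same identity holds for all $\u\in W_E$.
A {\em weak solution} on $(0,T)$ has the regularity
\begin{align*}
  & \rho,\s\in L^2(\Omega_T)\cap L^{4/3}(0,T;W^{1,4/3}(\Omega)), \quad
  \Je,\Js\in L^{4/3}(\Omega_T), \\
  & \E,\H\in L^\infty(0,T;L^2(\Omega)), \quad
  \m\in L^\infty(0,T;H^1(\omega))\cap H^1(0,T;L^2(\omega)).
\end{align*}
It satisfies $|\m|=1$ in $\omega$, $\m(0)=\m^0$, $(\rho,\s)=(\rho_D,0)$ on $\Gamma_D$,
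the Gauss laws \eqref{1.gauss}, and
\begin{align*}
  & \frac{d}{dt}\int_\Omega\rho\phi\,dx=-\int_\Omega\Je\cdot\na\phi\,dx, \quad
  \frac{d}{dt}\int_\Omega\s\phi\,dx
  =-\int_\Omega\Big(\Js\na\phi+\Big(\gamma\m\times\s+\frac{\s}{\tau}\Big)\phi\Big)dx, \\
  & \frac{d}{dt}\int_\Omega\big(\E\cdot\u+(\H+\m)\cdot\vv\big)dx
  =\int_\Omega(\H\cdot\curl\u-\E\cdot\curl\vv+\Je\cdot\u)dx, \\
  & \int_\omega\frac{\pa_t\m+\alpha\m\times\pa_t\m}{1+\alpha^2}\psi\,dx
  =\int_\omega\Big(\m\times(\H+\beta\s)\psi-\sum_{i=1}^d(\m\times\pa_i\m)\pa_i\psi\Big)dx
\end{align*}
in $\mathcal{D}'(0,T)$, with the given initial values, for all
$\phi\in V\cap W^{1,4}(\Omega)$, $\u\in W_E\cap L^4(\Omega)$, $\vv\in W_H$, and
$\psi\in C^\infty(\overline\omega)$. The last identity is the Gilbert form of
\eqref{1.m}. We call a weak solution {\em bounded} if
$\rho,\s\in L^\infty(\Omega_T)\cap L^2(0,T;H^1(\Omega))$.

Our {\em first main result} concerns existence and boundedness.

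\begin{theorem}[Global existence and boundedness]\label{thm.ex}
Let $d\in\{2,3\}$ and assume \eqref{hypo.dom}-\eqref{hypo.ic} as well as
{\rm (a)} or {\rm (b)}.
\begin{enumerate}[\rm (i)]
\item There exists $(\rho,\s,\E,\H,\m)$ which is a weak solution to
\eqref{1.m}-\eqref{1.rhobc} on $(0,T)$ for every $T>0$. It satisfies $\rho\ge0$,
$\rho\log\rho\in L^\infty(0,T;L^1(\Omega))$, and, in case {\rm (a)},
\begin{equation}\label{1.cone}
  |\s|\le\kappa e^{-t/\tau}\rho\quad\mbox{a.e. in }\Omega\times(0,\infty).
\end{equation}
\item If, moreover, $\rho^0\in L^\infty(\Omega)$ and
$$
  D\in C^{0,\theta}(\overline\Omega)\quad\mbox{for some }\theta>1-\frac2d,
$$
then this solution is bounded on $(0,T)$ for every $T>0$. All test functions
$\phi\in V$, $\u\in W_E$ are admissible, $\pa_t\rho,\pa_t\s\in L^2(0,T;V')$,
$\E,\H\in C^0([0,T];L^2(\Omega))$, and
\begin{equation}\label{1.exch}
  \|\na\m(t)\|_{L^2(\omega)}^2\le\|\na\m^0\|_{L^2(\omega)}^2+c(T)t, \quad 0\le t\le T.
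\end{equation}
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{ZaJu16} is the special case of (ii) in which $d=2$, $D$ is constant,
the boundaries are smooth, and the data belong to $H^1$. (Its conclusion forces
$\rho^0$ and $\rho_D|_{\Gamma_D}$ to be nonnegative and bounded and $\s^0$ to be
bounded.) A variable diffusivity is left open in \cite[Section~3.5]{ZaJu16}, because the
estimate for $\E$ obtained there depends on a truncation parameter.
We need no restriction on $\beta$. For $\kappa=1$, inequality \eqref{1.cone} also
proves the property $\rho\ge|\s|$, which is assumed in \cite{ZaJu16} in order to define
the free energy.

One would like to have (ii) for all bounded measurable $D$ and for all $p\in[0,1)$.
Our {\em second main result} shows that both extensions are false and that the exponent
$1-2/d$ is optimal. We denote by $\e_i$ the unit vectors and interpret $C^{0,0}$ as the
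space of continuous functions.

\begin{theorem}[Nonexistence of bounded solutions]\label{thm.non}
Let \eqref{hypo.dom}-\eqref{hypo.par} hold and let
$$
  \rho^0=\rho_D=C=1, \quad \s^0=0, \quad \m^0=\e_3\ \mbox{in }\omega, \quad
  \H^0=-\m^0\ \mbox{in }\Omega.
$$
\begin{enumerate}[\rm (i)]
\item Let $d\in\{2,3\}$. There exist $D\in C^{0,1-2/d}(\overline\Omega)$ with
$\frac12\le D\le\frac32$ and a divergence-free field $\E^0\in L^2(\Omega)$ with compact
support in $\Omega$ such that \eqref{1.m}-\eqref{1.rhobc} has no bounded weak solution
on any interval $(0,T)$.
\item Let $d=3$ and suppose that $\omega$ coincides with $\{x_3>0\}$ in a ball
$B_0\subset\Omega$ centered on $\{x_3=0\}$. Let $D=D_1$ in $\omega$ and $D=D_2$ in
$\Omega\setminus\omega$ for constants $D_1,D_2>0$, and replace \eqref{1.J} by
\eqref{1.Jp}. If $D_1\neq D_2$ or $p>0$, there exists a divergence-free field
$\E^0\in L^2(\Omega)$ with compact support in $\Omega$ such that no bounded weak
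solution satisfying \eqref{1.exch} exists on any interval $(0,T)$.
For $p=0$, condition \eqref{1.exch} can be omitted.
\end{enumerate}
\end{theorem}

These data fulfill \eqref{hypo.CD}-\eqref{hypo.ic} and (a). Thus, among the layer
structures of part (ii), the conclusion of Theorem \ref{thm.ex}(ii) holds for all
admissible data exactly when $D_1=D_2$ and $p=0$.
The optimality refers to fields of finite energy. We do not know whether smoother
initial fields restore boundedness for rough $D$, nor whether global, possibly
unbounded, weak solutions exist for $p>0$.

Section \ref{sec.strat} introduces the approximation and explains the ideas.
Theorem \ref{thm.ex} is proved in Section \ref{sec.ex} and Theorem \ref{thm.non} in
Section \ref{sec.non}.


\section{Strategy of the proof of Theorem \ref{thm.ex}}\label{sec.strat}

Set $K=1+\|C\|_\infty+\|\rho_D\|_\infty$ and let $M\ge2K$. We write
$[r]_M=\min\{M,\max\{0,r\}\}$ and denote by $\pi_M$ the projection of $\R^3$ onto the
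closed ball of radius $M$ around the origin. In case (b), we put $\kappa=1$.
With the unknowns $\z=\kappa^{-1}e^{t/\tau}\s$ and $\X=(\E,\H)$, the approximate
problem is
\begin{align}
  & \pa_t\rho=\diver(D\jj), \quad \jj=\na\rho-[\rho]_M\E, \label{2.rho} \\
  & \pa_t\z=\diver\big(D(\na\z-\pi_M(\z)\otimes\E)\big)-\gamma\pi_1(\m)\times\z,
  \label{2.z} \\
  & \pa_t\X+\mathcal{A}\X=\f, \quad \f=(D\jj,-\pa_t\m), \label{2.X} \\
  & \frac{\alpha\pa_t\m-\pi_1(\m)\times\pa_t\m}{1+\alpha^2}
  =\Delta\m-M(|\m|^2-1)\m+\H+\beta\s\quad\mbox{in }\omega, \label{2.m}
\end{align}
where $\mathcal{A}(\E,\H)=(-\curl\H,\curl\E)$ has the domain $W_E\times W_H$.
We impose $(\rho,\z)=(\rho_D,0)$ on $\Gamma_D$, no-flux conditions on $\Gamma_N$,
conditions \eqref{1.mbc}, and
$$
  \rho(0)=[\rho^0]_M, \quad \z(0)=\pi_M(\s^0/\kappa), \quad \X(0)=(\E^0,\H^0).
$$
The truncation of the drift terms follows \cite{ZaJu16}, and the penalization
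in \eqref{2.m} is the one used by Alouges and Soyeur \cite{AlSo92}.

In the {\em first step}, we solve all four equations by one Galerkin approximation.
This avoids the uniqueness result for the LLG equation which confines \cite{ZaJu16} to
two dimensions. A comparison argument then gives $|\z|\le\rho$ in case (a).

The {\em second step} consists of estimates independent of $M$. As usual for
drift-diffusion equations \cite{GaGr86,Joc96}, they come from a logarithmic entropy
combined with the field energy. By the Gauss law, the entropy production controls
$\|\rho\|_2^2$ and hence $\|\s\|_2^2$. If the exchange energy is given a small weight,
this absorbs the spin torque for every $\beta$. The limit $M\to\infty$ yields part (i).

The {\em third step}, the $L^\infty$ bound, is the main difficulty. We factorize
$D=ab$ and apply a Moser iteration to $a\rho$. The factor $a$ has to be differentiable,
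and the factor $b$ must not destroy the cancellation in
$\int_\Omega b\E\cdot\na(v^2)dx$ which is due to the Gauss law. To achieve both, we
assign the oscillations of $D$ of wave length $r$ to $a$ on those cubes of size $r$ in
which the electric energy exceeds the scale-invariant value $r^{d-2}$, and to $b$
elsewhere. Since the field propagates with finite speed, all cubes which exceed this
value during a time interval of length $r$ fill a volume of order at most $r^2$.
Their contribution to the $L^q$ norm of $(\na a,\pa_ta)$ is therefore of order
$r^{\theta-1+2/q}$. This is summable over dyadic $r$ for some $q>d$ precisely when
$\theta>1-2/d$.


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We fix $T>0$. Constants $c>0$ may depend on $T$ and the data, but not on $M$ unless this
is indicated. We use the usual chain rule
$\langle\pa_tu,\Phi'(u)\rangle=\frac{d}{dt}\int_\Omega\Phi(u)dx$ for
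$u\in L^2(0,T;H^1(\Omega))$ with $\pa_tu\in L^2(0,T;V')$ and Lipschitz continuous
$\Phi'$ vanishing at the Dirichlet data. Its proof by mollification in time also covers
Lipschitz continuous weights.

\subsection{Analysis of the approximate problem}

The operator $\curl$ on $W_E$ is closed and densely defined, and its adjoint is $\curl$
on $W_H$. Thus, $\mathcal{A}$ is skew-adjoint. For $\f\in L^2(\Omega_T)$, the weak
solution to $\pa_t\X+\mathcal{A}\X=\f$ is unique and given by Duhamel's formula
\cite{Bal77}, so it belongs to $C^0([0,T];L^2(\Omega))$. It follows from the definition
that $W_E$ contains $\na V$ and is invariant under multiplication by
$\zeta\in C^\infty(\R^d)$. The second property gives Poynting's identity
\begin{equation}\label{3.poynt}
  \frac12\frac{d}{dt}\int_\Omega\zeta|\X|^2dx
  =\int_\Omega\big(\na\zeta\cdot(\E\times\H)+\zeta\f\cdot\X\big)dx,
\end{equation}
first for strong solutions and then, by density, for all weak solutions. We set
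$$
  G(\m)=\int_\omega\Big(\frac12|\na\m|^2+\frac M4(|\m|^2-1)^2\Big)dx, \qquad
  \alpha_0=\frac{\alpha}{1+\alpha^2}.
$$

\begin{lemma}[Solution of the approximate problem]\label{lem.approx}
Problem \eqref{2.rho}-\eqref{2.m} has a global weak solution such that, for all $T>0$,
\begin{align*}
  & \rho-\rho_D,\ \z\in L^2(0,T;V)\cap H^1(0,T;V'), \quad \rho\ge0, \quad
  \X\in C^0([0,T];L^2(\Omega)), \\
  & \m\in L^\infty(0,T;H^1(\omega))\cap H^1(0,T;L^2(\omega)).
\end{align*}
The function $G(\m)$ is absolutely continuous on $[0,T]$ with
\begin{equation}\label{3.G}
  \frac{d}{dt}G(\m)+\alpha_0\|\pa_t\m\|_2^2=\int_\omega(\H+\beta\s)\cdot\pa_t\m\,dx.
\end{equation}
Furthermore, $\diver(\H+\m)=0$ and, with $C_M=C-(\rho^0-[\rho^0]_M)\le K$,
\begin{equation}\label{3.gauss}
  \int_\Omega\E\cdot\na\phi\,dx=\int_\Omega(C_M-\rho)\phi\,dx
  \quad\mbox{for }\phi\in V\cap L^\infty(\Omega),\ t\ge0.
\end{equation}
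\end{lemma}

\begin{proof}
{\em Step 1: Galerkin approximation.} We seek $\rho-\rho_D$ and the components of $\z$
in the span of the first $n$ eigenfunctions of the Laplacian with form domain $V$, and
the components of $\m$ in the span of the first $n$ Neumann eigenfunctions in $\omega$.
For $\X$, we use increasing finite-dimensional subspaces whose union is dense in
$W_E\times W_H$. The initial data are projected orthogonally in $L^2$.
The matrix in front of $\pa_t\m$ is the sum of $\alpha_0I$ and a skew-symmetric matrix.
It is invertible, and we obtain a locally solvable system of ordinary differential
equations.

We test with $\rho-\rho_D$, $\z$, $\X$, and $\pa_t\m$. The terms with $\mathcal{A}$ and
with the vector products vanish. As $[\rho]_M$ and $|\pi_M(\z)|$ are at most $M$,
Young's inequality shows that
$S_0=\frac12(\|\rho-\rho_D\|_2^2+\|\z\|_2^2+\|\X\|_2^2)+G(\m)$ satisfies
$$
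  \frac{dS_0}{dt}+\frac{D_*}{2}\big(\|\na\rho\|_2^2+\|\na\z\|_2^2\big)
  +\frac{\alpha_0}{2}\|\pa_t\m\|_2^2\le c(M)(1+S_0).
$$
The values $S_0(0)$ are bounded in $n$, since the projections of $\m^0$ converge in
$H^1(\omega)$. Hence, the Galerkin solutions are global and bounded in the spaces of
the lemma. For $\pa_t\rho$ and $\pa_t\z$, we use here that the projections are also
orthogonal in $V$. By the Aubin-Lions lemma \cite{Sim87}, along a diagonal subsequence,
$\rho$ and $\z$ converge strongly in $L^2(\Omega_T)$ and $\m$ converges strongly in
$C^0([0,T];L^4(\omega))$. The cubic term is bounded in $L^\infty(0,T;L^2(\omega))$ and
converges a.e. Every other nonlinearity is a product of a uniformly bounded, a.e.\
convergent factor and a factor which converges weakly in $L^2$. So the limit solves
\eqref{2.rho}-\eqref{2.m}.

{\em Step 2: Properties of the solution.} The functional $G(\m)+\frac M2\|\m\|_2^2$ is
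convex and lower semicontinuous on $L^2(\omega)$. By \eqref{2.m}, it has the subgradient
$-\Delta\m+M|\m|^2\m\in L^2(0,T;L^2(\omega))$ along the curve
$\m\in H^1(0,T;L^2(\omega))$. In this situation, the functional is absolutely continuous
along the curve and the chain rule holds \cite[Lemme~3.3]{Bre73}. This gives \eqref{3.G}.
The test function $\min\{0,\rho\}$ in \eqref{2.rho} shows that $\rho\ge0$.
Testing \eqref{2.X} with $(\na\phi,0)$, where $\phi\in V$, we find that
$$
  \frac{d}{dt}\int_\Omega\E\cdot\na\phi\,dx=\int_\Omega D\jj\cdot\na\phi\,dx
  =-\frac{d}{dt}\int_\Omega\rho\phi\,dx,
$$
and \eqref{3.gauss} follows from \eqref{hypo.ic}. The test function $(0,\na\phi)$ with
$\phi\in C_0^\infty(\Omega)$ yields $\diver(\H+\m)=0$.
\end{proof}

\begin{lemma}[Pointwise bound for the spin density]\label{lem.comp}
It holds that $|\z|\le y$, where $y=\rho$ in case {\rm (a)} and
$y=\|\s^0\|_\infty e^{DKt}$ in case {\rm (b)}.
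\end{lemma}

\begin{proof}
In both cases, $y\ge0$, $|\z(0)|\le y(0)$, and
\begin{equation}\label{3.super}
  \langle\pa_ty,\phi\rangle+\int_\Omega D(\na y-[y]_M\E)\cdot\na\phi\,dx\ge0
  \quad\mbox{for }0\le\phi\in V\cap L^\infty(\Omega).
\end{equation}
Indeed, this is \eqref{2.rho} in case (a). In case (b), the left-hand side equals
$D\int_\Omega(Ky+[y]_M(\rho-C_M))\phi\,dx\ge0$ by \eqref{3.gauss}.

We adapt the classical proof of $L^1$ contraction. Let $\Phi_\eps\in C^2(\R)$ vanish on
$(-\infty,\eps]$ and satisfy $0\le\Phi_\eps''\le2/\eps$ and $\Phi_\eps'=1$ on
$[2\eps,\infty)$. Set $w=|\z|-y$. Since $|\z|\ge\eps$ wherever $\Phi_\eps'(w)\neq0$,
we may test \eqref{2.z} with $\Phi_\eps'(w)\z/|\z|$ and \eqref{3.super} with
$\Phi_\eps'(w)$. We have $\pa_i\z\cdot\pa_i(\z/|\z|)\ge0$ and
$\pi_M(\z)\cdot\pa_i(\z/|\z|)=0$, and the precession term is orthogonal to $\z$.
Subtraction gives
\begin{align*}
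  \frac{d}{dt}\int_\Omega\Phi_\eps(w)dx
  &\le-\int_\Omega D\Phi_\eps''(w)\big(|\na w|^2-([|\z|]_M-[y]_M)\E\cdot\na w\big)dx \\
  &\le\frac14\int_\Omega D\Phi_\eps''(w)w^2|\E|^2dx\le2\eps\|D\|_\infty\|\E\|_2^2.
\end{align*}
We integrate in time and let $\eps\to0$ to conclude that $w\le0$.
\end{proof}

\subsection{Uniform estimates}

By Lemma \ref{lem.comp}, we have in both cases
\begin{equation}\label{3.z}
  |\z|\le\rho+c, \quad |\pi_M(\z)|\le[\rho]_M+c\quad\mbox{in }\Omega_T.
\end{equation}

\begin{lemma}[Entropy estimate]\label{lem.est}
There exists $c>0$, independent of $M$, such that
\begin{align}
  & \sup_{0\le t\le T}\big(\|\rho\log\rho\|_1+\|\X\|_2^2+G(\m)\big)
  +\int_0^T\|\pa_t\m\|_2^2dt\le c, \label{3.est1} \\
  & \int_{\Omega_T}\Big(\frac{|\na\rho|^2}{1+[\rho]_M}+[\rho]_M|\E|^2+\rho^2
  +\frac{|\na\z|^2}{1+|\z|}+|\f\cdot\X|\Big)dxdt\le c. \label{3.est2}
\end{align}
\end{lemma}

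\begin{proof}
{\em Step 1: Entropy production.} Define $h=0$ on $[0,K]$ and
$h'(r)=\int_K^rd\xi/[\xi]_M$ for $r\ge K$. Then $h(r)\ge r\log(r/K)-r+K$ for $r\ge K$,
with equality for $r\le M$. We test \eqref{2.rho} with $h'(\rho)\in V$ and add
\eqref{3.poynt} with $\zeta=1$:
\begin{equation}\label{3.e1}
  \frac{d}{dt}\int_\Omega\Big(h(\rho)+\frac{|\X|^2}{2}\Big)dx
  =-\int_{\{\rho>K\}}\frac{D|\jj|^2}{[\rho]_M}dx+\int_{\{\rho\le K\}}D\jj\cdot\E\,dx
  -\int_\omega\H\cdot\pa_t\m\,dx.
\end{equation}
To treat small densities, let $g(r)=\int_0^r\min\{\xi,K\}d\xi\ge0$ for $r\in\R$.
The set $U=\{\rho\le\rho_D+K\}$ contains $\{\rho\le K\}$, and $\rho\le2K$ on $U$.
Therefore,
\begin{equation}\label{3.e2}
  \frac{d}{dt}\int_\Omega g(\rho-\rho_D)dx
  =-\int_UD\jj\cdot(\jj+\rho\E-\na\rho_D)dx
  \le-\frac12\int_UD|\jj|^2dx+c(1+\|\E\|_2^2).
\end{equation}
We add \eqref{3.e1} and \eqref{3.e2} and use $\jj\cdot\E\le\frac14|\jj|^2+|\E|^2$.
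With
$$
  S=\int_\Omega\Big(h(\rho)+g(\rho-\rho_D)+\frac{|\X|^2}{2}\Big)dx, \qquad
  P=\int_\Omega\frac{|\jj|^2}{\max\{K,[\rho]_M\}}dx,
$$
the result is
\begin{equation}\label{3.e3}
  \frac{dS}{dt}+\frac{D_*}{4}P\le c(1+S)-\int_\omega\H\cdot\pa_t\m\,dx.
\end{equation}

{\em Step 2: Use of the Gauss law.} Taking $\phi=\min\{(\rho-K)^+,l\}$ in
\eqref{3.gauss} and letting $l\to\infty$, we see that
$-\int_\Omega\E\cdot\na(\rho-K)^+dx\ge\|(\rho-K)^+\|_2^2$. Expanding the square
$|\jj|^2$ then leads to
$$
  \int_{\{\rho>K\}}\frac{|\jj|^2}{[\rho]_M}dx\ge
  \int_{\{\rho>K\}}\Big(\frac{|\na\rho|^2}{[\rho]_M}+[\rho]_M|\E|^2+2(\rho-K)^2\Big)dx.
$$
Since $|\na\rho|\le|\jj|+K|\E|$ on $\{\rho\le K\}$, it follows that
\begin{equation}\label{3.e4}
  \int_\Omega\Big(\frac{|\na\rho|^2}{1+[\rho]_M}+[\rho]_M|\E|^2+\rho^2\Big)dx
  \le c(1+S+P).
\end{equation}
In view of \eqref{3.z} and \eqref{3.e4}, identity \eqref{3.G} implies that
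$$
  \frac{d}{dt}G(\m)+\frac{\alpha_0}{2}\|\pa_t\m\|_2^2
  \le\frac{1}{2\alpha_0}\|\H+\beta\s\|_2^2\le c_0(1+S+P).
$$
We multiply this inequality by $\lambda=D_*/(8c_0)$, add \eqref{3.e3}, and apply Young's
inequality to the term $\H\cdot\pa_t\m$:
$$
  \frac{d}{dt}\big(S+\lambda G(\m)\big)+\frac{D_*}{8}P
  +\frac{\lambda\alpha_0}{4}\|\pa_t\m\|_2^2\le c(1+S).
$$
The initial values are bounded uniformly in $M$ by \eqref{hypo.data}. Gronwall's lemma
and \eqref{3.e4} give \eqref{3.est1} and the bounds for the first three terms in
\eqref{3.est2}. The bound for $\f\cdot\X$ follows from
$|\jj||\E|\le|\na\rho|^2/(1+[\rho]_M)+(1+2[\rho]_M)|\E|^2$.

{\em Step 3: Gradient of the spin density.} Let
$\Psi(\z)=(1+|\z|)\log(1+|\z|)-|\z|$. The Hessian of $\Psi$ has the eigenvalue
$1/(1+|\z|)$ in the direction of $\z$ and the eigenvalue
$\log(1+|\z|)/|\z|\ge1/(1+|\z|)$ in the orthogonal directions. Testing \eqref{2.z} with
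$\Psi'(\z)$, we obtain
$$
  \frac{d}{dt}\int_\Omega\Psi(\z)dx+\int_\Omega\frac{D|\na\z|^2}{1+|\z|}dx
  \le\int_\Omega\frac{D|\pi_M(\z)||\E||\na\z|}{1+|\z|}dx
  \le\frac12\int_\Omega D\Big(\frac{|\na\z|^2}{1+|\z|}+|\pi_M(\z)||\E|^2\Big)dx.
$$
By \eqref{3.z}, the last term has already been bounded in $L^1(\Omega_T)$, and
$\Psi(\z(0))$ is bounded in $L^1(\Omega)$.
\end{proof}

\subsection{The limit $M\to\infty$}\label{sec.lim}

We prove part (i) of Theorem \ref{thm.ex}, marking the approximate solutions by the
index $M$. By \eqref{3.z} and \eqref{3.est2}, $\rho_M$ and $\z_M$ are bounded in
$L^2(\Omega_T)$. Each of the functions
$$
  \na\rho_M, \quad \na\z_M, \quad [\rho_M]_M\E_M, \quad \pi_M(\z_M)\otimes\E_M
$$
is thus a product of a factor bounded in $L^4(\Omega_T)$ and a factor bounded in
$L^2(\Omega_T)$. So these functions are bounded in $L^{4/3}(\Omega_T)$, and
$\pa_t\rho_M$, $\pa_t\z_M$ are bounded in $L^{4/3}(0,T;W^{-1,4/3}(\Omega))$.
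By the Aubin-Lions lemma, there is a subsequence such that, for all $T>0$,
\begin{align*}
  (\rho_M,\z_M)\to(\rho,\z) &\quad\mbox{a.e. and weakly in }
  L^2(\Omega_T)\cap L^{4/3}(0,T;W^{1,4/3}(\Omega)), \\
  \X_M\rightharpoonup\X &\quad\mbox{weakly* in }L^\infty(0,T;L^2(\Omega)), \\
  \m_M\rightharpoonup\m &\quad\mbox{weakly* in }L^\infty(0,T;H^1(\omega))
  \cap H^1(0,T;L^2(\omega)), \\
  \m_M\to\m &\quad\mbox{strongly in }C^0([0,T];L^4(\omega)).
\end{align*}
By Egorov's theorem, $[\rho_M]_M\to\rho$ and $\pi_M(\z_M)\to\z$ uniformly outside sets
of arbitrarily small measure. This identifies the weak $L^{4/3}$ limits of the drift
terms as $\rho\E$ and $\z\otimes\E$. The bound for $G(\m_M)$ shows that $|\m|=1$, so
$\pi_1(\m_M)\to\m$ in $C^0([0,T];L^4(\omega))$. The initial densities and $C_M$ converge
in $L^1(\Omega)$. We can now pass to the limit in \eqref{2.rho}-\eqref{2.X}, in the
Dirichlet conditions, and in the Gauss laws.

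The vector product of $\m_M$ and \eqref{2.m} does not contain the penalty term.
For $\psi\in C^\infty(\overline\omega)$, it gives
\begin{align*}
  \int_\omega & \frac{\m_M\times(\alpha\pa_t\m_M-\pi_1(\m_M)\times\pa_t\m_M)}{1+\alpha^2}
  \psi\,dx \\
  &=\int_\omega\Big(\m_M\times(\H_M+\beta\s_M)\psi
  -\sum_{i=1}^d(\m_M\times\pa_i\m_M)\pa_i\psi\Big)dx.
\end{align*}
Every term is a product of a strongly and a weakly convergent factor in $L^2$.
Because of $\m\times(\m\times\pa_t\m)=-\pa_t\m$, the limit is the weak Gilbert form.
Finally, \eqref{1.cone} follows from Lemma \ref{lem.comp}, and the bound for
$\rho\log\rho$ follows from Fatou's lemma. This proves (i).

\subsection{Factorization of the diffusivity}

We return to the approximate solutions and omit the index $M$. Let the hypotheses of
(ii) hold and let $M\ge\|\rho^0\|_\infty$, so that $C_M=C$. We may assume that
$\theta<1$. Since $\theta>1-2/d$, we can fix exponents $q$, $q^*$, and $\mu$ with
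$$
  d<q<\frac{2}{1-\theta}, \qquad \frac1q+\frac{1}{q^*}=\frac12, \qquad
  \mu=\theta-1+\frac2q\in(0,\theta).
$$
The Gagliardo-Nirenberg inequality reads as
\begin{equation}\label{3.GN}
  \|v\|_{q^*}\le c\|v\|_{H^1}^{d/q}\|v\|_2^{1-d/q}, \qquad
  \|v\|_4\le c\|v\|_{H^1}^{3/4}\|v\|_2^{1/4}.
\end{equation}

\begin{lemma}[Factorization]\label{lem.fac}
There exist Lipschitz continuous functions $a_n$ on $\overline\Omega\times[0,T]$, which
converge uniformly to a function $a$, and constants $a_*,a^*,c,N>0$, independent of $M$
and $n$, such that
\begin{equation}\label{3.a}
  a_*\le a_n\le a^*, \qquad \|(\na a_n,\pa_ta_n)\|_{L^\infty(0,T;L^q(\Omega))}\le c.
\end{equation}
Moreover, $b=D/a$ satisfies
\begin{equation}\label{3.b}
  \int_\Omega b\E\cdot\na(v^2)dx\le\eps\|\na v\|_2^2+c\eps^{-N}\|v\|_2^2
\end{equation}
for all $t\in[0,T]$, $\eps\in(0,1)$, and $v\in H^1(\Omega)\cap L^\infty(\Omega)$ such
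that $0\le v-v_0\in V$ for some constant $v_0\ge0$.
\end{lemma}

\begin{proof}
{\em Step 1: Cubes of large energy.} We extend $\E$ by zero. For $i\ge0$, let
$r_i=2^{-i}$ and let $\mathcal{Q}_i$ be the family of those cubes $r_i(k+(-1,1)^d)$,
$k\in\mathbb{Z}^d$, which meet $\Omega$. These cubes have bounded overlap.
We call $Q\in\mathcal{Q}_i$ {\em bad at time $t$} if
$$
  \|\E(t)\|_{L^2(Q)}^2>r_i^{d-2},
$$
and {\em good} otherwise. Let $t_0\in[0,T]$ and $I=[t_0-r_i,t_0+r_i]\cap[0,T]$.
We apply \eqref{3.poynt} with cutoff functions $0\le\zeta_Q\le1$ which equal one on $Q$,
are supported in the doubled cube, and satisfy $|\na\zeta_Q|\le c/r_i$. Summation over
$Q$ and Lemma \ref{lem.est} yield
$$
  \sum_{Q\in\mathcal{Q}_i}\sup_{t\in I}\|\E(t)\|_{L^2(Q)}^2
  \le c\|\X(t_0)\|_2^2+\frac{c}{r_i}\int_I\|\X\|_2^2dt
  +c\int_{\Omega_T}|\f\cdot\X|dxdt\le c.
$$
Hence, at most $cr_i^{2-d}$ cubes of $\mathcal{Q}_i$ are bad at some time $t\in I$.
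Let $\mathcal{B}_i\subset\R^{d+1}$ be the union of all sets $Q\times\{t\}$ such that
$Q\in\mathcal{Q}_i$ is bad at time $t\in[0,T]$, and define
$$
  \chi_i=\big(1-\operatorname{dist}(\cdot,\mathcal{B}_i)/r_i\big)^+,
$$
with $\chi_i=0$ if $\mathcal{B}_i$ is empty. This function has the Lipschitz constant
$1/r_i$ in $(x,t)$, and our count shows that
\begin{equation}\label{3.vol}
  \big|\{x:\chi_i(x,t_0)>0\}\big|\le cr_i^2\quad\mbox{for all }t_0\in[0,T].
\end{equation}

{\em Step 2: Definition of the factors.} We extend $\log D$ to a bounded function in
$C^{0,\theta}(\R^d)$. Let $\delta_0$ be its mollification at scale $r_0$, and let
$\delta_i$ be the difference of its mollifications at the scales $r_i$ and $r_{i-1}$.
Then $\log D=\sum_{i\ge0}\delta_i$ and $|\delta_i|+r_i|\na\delta_i|\le cr_i^\theta$. Set
$$
  a_n=\exp\sum_{i=0}^n\chi_i\delta_i, \qquad b_n=\exp\sum_{i=0}^n(1-\chi_i)\delta_i.
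$$
Both sequences are bounded from above and below by positive constants $a^*$ and $a_*$,
and they converge uniformly to functions $a$ and $b$ with $ab=D$. By \eqref{3.vol}, the
space-time gradient of $\chi_i\delta_i$ is bounded in $L^\infty(0,T;L^q(\Omega))$ by
$cr_i^{\theta-1}r_i^{2/q}=cr_i^\mu$. This proves \eqref{3.a}. Furthermore,
$|\na b_i|\le cr_i^{\theta-1}$, and $g_i=b_i-b_{i-1}$ satisfies
\begin{equation}\label{3.g}
  |g_i|+r_i|\na g_i|\le cr_i^\theta, \qquad
  g_i(\cdot,t)=0\ \mbox{on every }Q\in\mathcal{Q}_i\mbox{ which is bad at time }t.
\end{equation}

{\em Step 3: Estimate at a single scale.} Fix $t$ and $v$, and put
$Y=\int_\Omega\rho(v^2-v_0^2)dx\ge0$. We claim that
\begin{equation}\label{3.scale}
  \int_\Omega g_i\E\cdot\na(v^2)dx\le cr_i^\mu\big(\|v\|_{H^1(\Omega)}^2+Y\big),
  \quad i\ge1.
\end{equation}
We extend $v$ to a fixed ball $U$ containing all cubes, and we replace the extension by
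its maximum with $v_0$. Since $v_0\le c\|v\|_{L^2(\Omega)}$, we still have
$\|v\|_{H^1(U)}\le c\|v\|_{H^1(\Omega)}$. Write $r=r_i$, and let
$\eta_Q\in C_0^\infty(Q)$, $Q\in\mathcal{Q}_i$, be a partition of unity on $\Omega$ with
$|\na\eta_Q|\le c/r$. By \eqref{3.g}, the integral in \eqref{3.scale} is the sum of
$$
  I_Q=\int_\Omega\eta_Qg_i\E\cdot\na(v^2)dx
$$
over the good cubes. Let $v_Q\ge v_0$ be the mean of $v$ over $Q$. We split
$$
  v^2=\min\{v,v_Q\}^2+\phi_Q, \qquad \phi_Q=(v^2-v_Q^2)^+.
$$
The gradient of the first summand is bounded by $2v_Q|\na v|$. The second one belongs to
$V\cap L^\infty(\Omega)$ and satisfies $0\le\phi_Q\le v^2-v_0^2$. Hence, we can use
$\eta_Qg_i\phi_Q$ in \eqref{3.gauss}. Abbreviating $\|\cdot\|_Q=\|\cdot\|_{L^2(Q)}$, we
arrive at
$$
  I_Q\le cr^\theta\Big(v_Q\|\E\|_Q\|\na v\|_Q+\frac1r\|\E\|_Q\|\phi_Q\|_Q
  +\int_{Q\cap\Omega}(\rho+K)(v^2-v_0^2)dx\Big).
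$$
As $\phi_Q\le|v-v_Q|^2+2v_Q|v-v_Q|$, the Poincar\'e-Sobolev inequality gives
$$
  \|\phi_Q\|_Q\le cr^{2-d/2}\|\na v\|_Q^2+crv_Q\|\na v\|_Q.
$$
On a good cube, $r^{1-d/2}\|\E\|_Q\le1$, and consequently also
$$
  v_Q\|\E\|_Q\le cr^{-d/q^*}\|v\|_{L^{q^*}(Q)}\,r^{(d/2-1)(1-2/q)}\|\E\|_Q^{2/q}
  =cr^{2/q-1}\|v\|_{L^{q^*}(Q)}\|\E\|_Q^{2/q}.
$$
Since $r^\theta\le r^\mu$, we infer that
$$
  I_Q\le cr^\mu\Big(\|\E\|_Q^{2/q}\|v\|_{L^{q^*}(Q)}\|\na v\|_Q+\|\na v\|_Q^2
  +\int_{Q\cap\Omega}(\rho+K)(v^2-v_0^2)dx\Big).
$$
We sum over $Q$. By H\"older's inequality with the exponents $q$, $q^*$, and $2$, the
first terms in the brackets add up to at most
$c\|\E\|_2^{2/q}\|v\|_{L^{q^*}(U)}\|\na v\|_{L^2(U)}\le c\|v\|_{H^1(\Omega)}^2$.
This proves \eqref{3.scale}.

{\em Step 4: Summation over the scales.} For $J\in\N$, the test function
$b_J(v^2-v_0^2)$ in \eqref{3.gauss} leads to
$$
  \int_\Omega b_J\E\cdot\na(v^2)dx
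  =\int_\Omega\big(b_J(C-\rho)-\E\cdot\na b_J\big)(v^2-v_0^2)dx
  \le-a_*Y+\frac{c}{r_J}\|v\|_4^2.
$$
Adding \eqref{3.scale} for all $i>J$, we obtain
$$
  \int_\Omega b\E\cdot\na(v^2)dx\le(cr_J^\mu-a_*)Y+cr_J^\mu\|v\|_{H^1(\Omega)}^2
  +\frac{c}{r_J}\|v\|_4^2.
$$
Choose the smallest $J$ with $cr_J^\mu\le\min\{a_*,\eps/2\}$. Then
$1/r_J\le c\eps^{-1/\mu}$, and \eqref{3.b} follows from \eqref{3.GN} and Young's
inequality.
\end{proof}

\subsection{Uniform $L^\infty$ bounds}

\begin{lemma}[$L^\infty$ estimate]\label{lem.infty}
Under the hypotheses of Theorem {\rm \ref{thm.ex}(ii)}, there exists $c>0$ such that
$\rho+|\z|\le c$ in $\Omega_T$ for all sufficiently large $M$.
\end{lemma}

\begin{proof}
We apply a Moser-Alikakos iteration \cite{Ali79} to a truncation of $a\rho$.
Let $K_1=1+a^*(K+\|\rho^0\|_\infty)$ and $L=a_*M$, and suppose that $L>K_1$.
We write $\overline w=\min\{L,\max\{K_1,w\}\}$ and define, for $k\ge2$,
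$$
  F(w)=\int_0^w\big(\overline\xi^{\,k-1}-K_1^{k-1}\big)d\xi.
$$
For $w\ge0$, this function satisfies
\begin{equation}\label{3.F}
  wF'(w)-F(w)=\frac{k-1}{k}\big(\overline w^{\,k}-K_1^k\big), \qquad
  F(w)\ge\frac{1}{2k}\big(\overline w^{\,k}-(2K_1)^k\big)^+.
\end{equation}
Set $w=a_n\rho$, $v=\overline w^{\,k/2}$, and $v_0=K_1^{k/2}$. Since $w\le K_1$ on
$\Gamma_D$ and at $t=0$, we have $F'(w)\in V$, $0\le v-v_0\in V$, and $F(w(0))=0$.
The gradient of $F'(w)$ vanishes outside $\{w<L\}$. On this set, $\rho<M$, so that
$$
  D\jj=\frac{D}{a_n}\big(\na w-w(\E+\na\log a_n)\big).
$$
We test \eqref{2.rho} with $F'(w)$. The identity in \eqref{3.F} and
$w\na F'(w)=\frac{k-1}{k}\na(v^2)$ show that
\begin{align*}
  \frac{d}{dt}\int_\Omega & \frac{F(w)}{a_n}dx
  +\frac{4(k-1)}{k^2}\int_\Omega\frac{D}{a_n}|\na v|^2dx=\frac{k-1}{k}(I_1+I_2+I_3), \\
  I_1&=\int_\Omega b\E\cdot\na(v^2)dx, \qquad
  I_2=\int_\Omega\Big(\frac{D}{a_n}-b\Big)\E\cdot\na(v^2)dx, \\
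  I_3&=\int_\Omega\frac{1}{a_n^2}\big(D\na a_n\cdot\na(v^2)+\pa_ta_n(v^2-v_0^2)\big)dx.
\end{align*}
The term $I_1$ is estimated by \eqref{3.b}. Since $v\le L^{k/2}$ and $D/a_n\to b$
uniformly, $I_2\le\eps\|\na v\|_2^2+o(1)$ as $n\to\infty$, uniformly in time, for fixed
$M$, $k$, and $\eps$. By \eqref{3.a} and \eqref{3.GN}, after enlarging $N$,
$$
  I_3\le c\|v\|_{q^*}\|v\|_{H^1(\Omega)}\le\eps\|\na v\|_2^2+c\eps^{-N}\|v\|_2^2.
$$
We take for $\eps$ a small multiple of $1/k$, absorb the gradient terms, integrate in
time, and use the inequality in \eqref{3.F}:
$$
  \sup_{0\le t\le T}\|v\|_2^2+\|\na v\|_{L^2(\Omega_T)}^2
  \le ck^{N+1}\|v\|_{L^2(\Omega_T)}^2+c(2K_1)^k+o(1).
$$
As $d\le3$, the left-hand side controls $\|v\|_{L^3(\Omega_T)}^2$. In the limit
$n\to\infty$, we find that the numbers
$\Lambda_k=\max\{2K_1,\|\overline{a\rho}\|_{L^k(\Omega_T)}\}$ satisfy
$$
  \Lambda_{3k/2}\le(ck^{N+1})^{1/k}\Lambda_k,
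$$
where $c$ is independent of $k$ and $M$. The product of these factors over
$k=2(3/2)^i$, $i\ge0$, converges, and $\Lambda_2\le c$ by \eqref{3.est2}.
Thus, $\overline{a\rho}\le c_*$ for a constant $c_*$ independent of $M$.
If $L=a_*M>c_*$, this means that $a\rho\le c_*$. The bound for $\z$ follows from
\eqref{3.z}.
\end{proof}

We finish the proof of Theorem \ref{thm.ex}. By Lemma \ref{lem.infty} and
\eqref{3.est2}, the gradients and currents of the approximate densities are bounded in
$L^2(\Omega_T)$. Therefore, the limit from Section \ref{sec.lim} is a bounded weak
solution, all test functions $\phi\in V$ and $\u\in W_E$ are admissible, and
$\pa_t\rho,\pa_t\s\in L^2(0,T;V')$. The fields solve the linear Maxwell system with a
source in $L^2(\Omega_T)$, so they are continuous with values in $L^2(\Omega)$.
Finally, \eqref{3.G} yields $dG(\m_M)/dt\le c$, and \eqref{1.exch} follows by weak lower
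semicontinuity. \qed


\section{Proof of Theorem \ref{thm.non}}\label{sec.non}

The initial field will be a sum of divergence-free fields supported in small disjoint
balls. Together with the variation of the diffusivity, each of them drives the density
towards an approximate steady state with a high peak. In a ball of radius $R$, this
takes a time of order $R^2$, which is too short for the field to be radiated away.

\subsection{Two local estimates}

For a bounded weak solution, $\f=(\Je,-\pa_t\m)$ belongs to $L^2(\Omega_T)$. This is
also true for the currents \eqref{1.Jp}.

\begin{lemma}[Persistence of the field]\label{lem.field}
Consider a bounded weak solution on $(0,T)$. Suppose that $\E^0=\F$ and $\curl\H^0=0$ in
$B(x_0,2\delta)\subset\Omega$, where $\F\in C_0^\infty(\R^d)^3$. Then, for a.e.\
$t\le\min\{\delta,T\}$,
$$
  \|\E(t)-\F\|_{L^2(B(x_0,\delta))}
  \le t^{1/2}\|\f\|_{L^2(\Omega_T)}+t^2\|\curl\curl\F\|_2.
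$$
\end{lemma}

\begin{proof}
In $B(x_0,2\delta)$, the pair $(\E-\F,\H-\H^0+t\curl\F)$ solves the Maxwell system with
zero initial data and the source $\f-(t\curl\curl\F,0)$. The energy estimate on the cone
$\{|x-x_0|<2\delta-t\}$, justified by mollification in space, bounds its
$L^2(B(x_0,2\delta-t))$ norm at time $t$ by the $L^1(0,t;L^2)$ norm of the source.
\end{proof}

For concentric balls $B'\subset B$ with radii $r'<r$, let $\capa(B',B)$ be the infimum of
$\|\na\phi\|_2^2$ over all $\phi\in H_0^1(B)$ with $\phi\ge1$ on $B'$. Recall that
$\capa(B',B)=2\pi/\log(r/r')$ if $d=2$ and $\capa(B',B)\ge4\pi r'$ if $d=3$.

\begin{lemma}[Comparison with an approximate steady state]\label{lem.stab}
Let $0<D_*\le D\le D^*$ be measurable, $\sigma\ge\frac12$ be Lipschitz continuous, and
$\F,\rr\in L^2(\R^d)^3$ be such that
\begin{equation}\label{4.steady}
  \diver\big(D(\na\sigma-\sigma\F)\big)=\diver\rr\quad\mbox{in }\R^d.
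\end{equation}
Let $B'\subset B$ be concentric balls, $n\ge1$, and $\sigma\ge2n$ on $B'$.
Let $\zeta\in C_0^\infty(B)$, $0\le\zeta\le1$, equal one near the supports of $\sigma-1$
and $\F$. If $\E\in L^\infty(0,t_0;L^2(B))$ and $v\in L^2(0,t_0;H^1(B))$ is a weak
solution to
$$
  \pa_tv=\diver\big(D(\na v-v\E)\big)\ \mbox{in }B\times(0,t_0), \quad v(0)=1,
$$
with $|v|\le n$, then, for a constant $c_1$ depending only on $D_*$ and $D^*$,
$$
  \capa(B',B)\le c_1\Big(n^2\|\rr\|_2^2+\frac{\|\sigma-1\|_2^2}{t_0}
  +\operatorname*{ess\,sup}_{0<t<t_0}
  \big(n^2\|\zeta(\E-\F)\|_2^2+\|(v-1)\na\zeta\|_2^2\big)\Big).
$$
\end{lemma}

\begin{proof}
Set $u=v/\sigma-1$ and $\mathbf{Z}=D(\na\sigma-\sigma\F)-\rr$. Then $|1+u|\le2n$,
$\diver\mathbf{Z}=0$, and
$$
  D(\na v-v\E)=D\sigma\na u+(1+u)\mathbf{Z}+\mathbf{q}, \qquad
  \mathbf{q}=(1+u)\rr-Dv(\E-\F).
$$
On the support of $\na\zeta$, we have $\sigma=1$, $u=v-1$, and $\mathbf{Z}=-\rr$.
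We use the test function $\zeta^2u$ and the identities
\begin{align*}
  \na u\cdot\na(\zeta^2u)&=|\na(\zeta u)|^2-u^2|\na\zeta|^2, \\
  (1+u)\na(\zeta^2u)&=\na\big(\zeta^2(u+u^2/2)\big)+\zeta u^2\na\zeta
\end{align*}
to obtain
\begin{align*}
  \frac12\frac{d}{dt}\int_B & \zeta^2\sigma u^2dx+\int_BD\sigma|\na(\zeta u)|^2dx \\
  &=\int_B\Big(Du^2|\na\zeta|^2+\zeta u^2\rr\cdot\na\zeta
  -\zeta\mathbf{q}\cdot(\na(\zeta u)+u\na\zeta)\Big)dx \\
  &\le\frac{D_*}{4}\|\na(\zeta u)\|_2^2
  +c\big(n^2\|\rr\|_2^2+n^2\|\zeta(\E-\F)\|_2^2+\|(v-1)\na\zeta\|_2^2\big).
\end{align*}
Initially, $\sigma u^2=(\sigma-1)^2/\sigma\le2(\sigma-1)^2$. On $B'$, we have $\zeta=1$
and $u\le-\frac12$, so $\|\na(\zeta u)\|_2^2\ge\frac14\capa(B',B)$ for a.e.\ $t$.
Averaging over $(0,t_0)$ finishes the proof.
\end{proof}

\subsection{The critical H\"older exponent}

We prove Theorem \ref{thm.non}(i). Choose disjoint balls $B(x_n,2\delta_n)$, $n\ge2$,
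in a compact subset of $\omega$; necessarily $\delta_n\to0$. Note that $\curl\H^0=0$ in
these balls. In Steps 1-3, $n$ is fixed. We use localized plane waves whose interaction
produces a prescribed mean flux, a device known from homogenization and convex
integration (compare \cite{MoSz18}).

{\em Step 1: Approximate steady states.} Points have zero $W^{1,d}$ capacity in $\R^d$.
By interpolating a smooth function on a fine simplicial mesh, we thus find a continuous,
piecewise affine $\varphi\ge0$ with compact support in $B(0,1)$ and some $r>0$ such that
$$
  \varphi\ge\log(4n)\ \mbox{in }B(0,r), \qquad \int_{\R^d}|\na\varphi|^ddx\le4^{-n}.
$$
Let $R>0$ be small. In each open simplex $\Sigma$ with $\xi=|\na\varphi|>0$, we choose
Cartesian coordinates such that $\na\varphi=\xi\e_1$ and a cutoff function
$\eta\in C_0^\infty(\Sigma)$, $0\le\eta\le1$. We write
$$
  \lambda=R^{-1/2}\xi^{3/2}, \qquad y=\lambda x_2, \qquad
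  \na^\perp=(\pa_2,-\pa_1,0),
$$
and define in $\Sigma$
\begin{align*}
  d=2:\quad & \F=\frac{2n\xi}{\lambda}\na^\perp(\eta\sin y), &&
  \widetilde D=1+\frac{\eta}{n}\cos y, && \sigma=e^\varphi, \\
  d=3:\quad & \F=\na^\perp(\eta\sin y), &&
  \widetilde D=1+\frac{3\xi\eta}{\lambda}\cos y, &&
  \sigma=e^\varphi\Big(1-\frac{\xi\eta}{\lambda}\cos y\Big).
\end{align*}
Outside these simplices, we set $\F=0$, $\widetilde D=1$, and $\sigma=e^\varphi$.
The field $\F$ is smooth and divergence-free. For small $R$, we have
$\frac12\le\widetilde D\le\frac32$, $\sigma\ge\frac12$, and $\sigma\ge2n$ in $B(0,r)$.

In the following, the Landau symbols refer to $R\to0$ with all other choices fixed.
If $d=2$, then
$$
  \widetilde D(\na\sigma-\sigma\F)
  =\xi e^\varphi\Big(1+\Big(\frac1n-2n\Big)\eta\cos y-2\eta^2\cos^2y\Big)\e_1+O(R^{1/2})
  \quad\mbox{in }\Sigma.
$$
If $d=3$, we compute
\begin{align*}
  \widetilde D\na\sigma&=\xi e^\varphi(\e_1+\eta\sin y\,\e_2)+O(R^{1/2}), \\
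  \widetilde D\sigma\F&=e^\varphi\F+2\xi e^\varphi\eta^2\cos^2y\,\e_1+O(R^{1/2}), \\
  e^\varphi\F&=\na^\perp(e^\varphi\eta\sin y)+\xi e^\varphi\eta\sin y\,\e_2,
\end{align*}
and hence
$$
  \widetilde D(\na\sigma-\sigma\F)=\xi e^\varphi(1-2\eta^2\cos^2y)\e_1
  -\na^\perp(e^\varphi\eta\sin y)+O(R^{1/2})\quad\mbox{in }\Sigma.
$$
Now, $2\cos^2y=1+\cos2y$, and for $\psi\in C_0^\infty(\Sigma)$ and $k=1,2$,
$$
  \psi\cos(ky)\e_1=\na^\perp\Big(\frac{\psi\sin(ky)}{k\lambda}\Big)+O(R^{1/2}).
$$
All terms with $\na^\perp$ are divergence-free and compactly supported in $\Sigma$.
So, in both dimensions, \eqref{4.steady} holds for $\widetilde D$ with a remainder
$\rr$, supported in $B(0,1)$, of the form
\begin{equation}\label{4.r}
  \rr=(1-\eta^2)\na e^\varphi+O(R^{1/2}).
\end{equation}

{\em Step 2: Rescaling.} Equation \eqref{4.steady} is preserved by the transformation
\begin{equation}\label{4.resc}
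  (D_n,\sigma_n,\F_n,\rr_n)(x)
  =\Big(\widetilde D,\sigma,\frac{\F}{R},\frac{\rr}{R}\Big)\Big(\frac{x-x_n}{R}\Big).
\end{equation}
We have $\|\F_n\|_2^2=R^{d-2}\|\F\|_2^2$. This is at most
$4n^2\int|\na\varphi|^2dx+o(1)$ if $d=2$ and, since $R\lambda^2=\xi^3$, at most
$\int|\na\varphi|^3dx+o(1)$ if $d=3$. The second derivatives of $\F$ are of order
$R^{-d/2}$. Thus, for small $R$,
\begin{equation}\label{4.F}
  \|\F_n\|_2^2\le5n^24^{-n}, \qquad \|\curl\curl\F_n\|_2=O(R^{-3}).
\end{equation}
If $d=2$, then $|D_n-1|\le1/n$. If $d=3$, the contribution of one simplex to $D_n-1$ is
bounded by $3\xi/\lambda$, and its gradient is bounded by $4\xi/R$ for small $R$.
Its $C^{0,1/3}$ seminorm is therefore at most
\begin{equation}\label{4.hol}
  (6\xi/\lambda)^{2/3}(4\xi/R)^{1/3}=144^{1/3}<6.
\end{equation}

{\em Step 3: Choice of $\eta$ and $R$.} We claim that the cutoff functions and an
arbitrarily small $R$ can be chosen with the following property. Whenever $D=D_n$ and
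$\E^0=\F_n$ in $B(x_n,2\delta_n)$, there is no bounded weak solution on an interval
$(0,T)$ with
\begin{equation}\label{4.n}
  T\ge\delta_n, \quad |\rho|\le n, \quad \|\f\|_{L^2(\Omega_T)}\le n, \quad
  \|\rho(t)-1\|_{L^2(B(x_n,\delta_n))}^2\le nt.
\end{equation}
Suppose that there is one. For $L\ge2$, set $t_0=LR^2$ and $R_1=LR^{(4-d)/2}$, and let
$R<1$ be so small that $t_0\le\delta_n$ and $2R_1\le\delta_n$. We apply Lemma
\ref{lem.stab} to $v=\rho$ and the functions \eqref{4.resc}, with $B'=B(x_n,rR)$,
$B=B(x_n,2R_1)$, $\zeta=1$ on $B(x_n,R_1)$, and $|\na\zeta|\le2/R_1$.
Lemma \ref{lem.field}, \eqref{4.F}, and \eqref{4.n} give, for $t\le t_0$,
$$
  \|\zeta(\E-\F_n)\|_2=O(R), \qquad
  \|(\rho-1)\na\zeta\|_2^2\le\frac{4nt_0}{R_1^2}=\frac{4n}{L}R^{d-2}.
$$
After division by $R^{d-2}$ and in view of \eqref{4.r}, Lemma \ref{lem.stab} yields
$$
  \min\Big\{4\pi r,\frac{2\pi}{\log(2L/r)}\Big\}
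  \le c_1\Big(n^2\|(1-\eta^2)\na e^\varphi\|_2^2+\frac{\|e^\varphi-1\|_2^2+4n}{L}\Big)
  +o(1),
$$
where the term $o(1)$ does not depend on the solution. This inequality is violated if we
choose first $L$ large, then the functions $\eta$ close to one in $L^2(\Sigma)$, and
finally $R$ small. The claim is proved.

{\em Step 4: Conclusion.} We define
$$
  D=1+\sum_{n\ge2}(D_n-1), \qquad \E^0=\sum_{n\ge2}\F_n.
$$
The summands have disjoint supports. By \eqref{4.F}, $\E^0\in L^2(\Omega)$; it is
divergence-free and compactly supported. If $d=2$, the series for $D$ converges
uniformly, so $D$ is continuous. If $d=3$, at most two simplices contribute to a
difference $D(x)-D(x')$, and \eqref{4.hol} shows that
$|D(x)-D(x')|\le12|x-x'|^{1/3}$.

Assume that there exists a bounded weak solution on $(0,T)$. Let
$\zeta_0\in C_0^\infty(\Omega)$ equal one on all balls. The test function
$\zeta_0^2(\rho-1)$ and the bound for $\rho\E$ in $L^\infty(0,T;L^2(\Omega))$ give
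$\|\zeta_0(\rho(t)-1)\|_2^2\le ct$. Hence, \eqref{4.n} holds for all large $n$,
which contradicts Step 3. \qed

\subsection{Material interfaces and spin polarization}

We prove Theorem \ref{thm.non}(ii). By assumption, we can fix a sign such that
$D_+:=D_1/(1\pm p)$ differs from $D_-:=D_2$. Let $\widehat D=D_+$ for $x_3>0$ and
$\widehat D=D_-$ for $x_3<0$. If $\m=\e_3$, this is the diffusivity of the spin-up or
spin-down density $\rho\pm s_3$; see \cite{JNS15,Zam14} for the use of these variables.
We write $x=(x',x_3)$ and $\overline D=\frac12(D_++D_-)$, and we let $c_1$ be the
constant of Lemma \ref{lem.stab} for $\widehat D$.

{\em Step 1: Approximate steady states.} For every $n\in\N$, we construct a solution
$(\sigma,\F,\rr)$ to \eqref{4.steady} with the coefficient $\widehat D$ and some $r>0$
such that $\F\in C_0^\infty(\R^3)^3$ is divergence-free, $\sigma\ge\frac12$ is Lipschitz
continuous, $\sigma-1$ has compact support, and
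\begin{equation}\label{4.block}
  \sigma\ge2n\ \mbox{in }B(0,r), \qquad c_1n^2\|\rr\|_2^2<4\pi r.
\end{equation}
For $f\in C_0^\infty(\R^2)$, the single-layer potential
$$
  U(x)=\frac{1}{4\pi}\int_{\R^2}\frac{f(y')}{|x-(y',0)|}dy'
$$
is Lipschitz continuous and harmonic for $x_3\neq0$. It satisfies
$\pa_3U(\cdot,0\pm)=\mp f/2$ and $|U|+|x||\na U|\le c/|x|$ for large $|x|$.
In particular,
\begin{equation}\label{4.U}
  \diver(\widehat D\na U)=-\pa_3\big(\overline Df\,\mathbf{1}_{\{x_3>0\}}\big).
\end{equation}
Let $0\le f_1\in C_0^\infty(\R^2)$, $f_1\neq0$, have a potential $U_1\le\frac12$, and take
$f=\eps^{-2}f_1(\cdot/\eps)-f_1$. Then $U=\eps^{-1}U_1(\cdot/\eps)-U_1\ge-\frac12$, and we
can fix $\eps$ and $r$ such that $U\ge2n$ in $B(0,r)$. As $f$ has mean zero,
$f=\diver'\mathbf{g}$ for some $\mathbf{g}\in C_0^\infty(\R^2)^2$, where $\diver'$ acts
on $x'$. We set $\sigma=1+\chi U$, where $0\le\chi\le1$ is a standard cutoff function
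which equals one on a large ball containing $B(0,r)$ and
$\operatorname{supp}\mathbf{g}\times[-1,1]$.

The field is a thin counterflow along the interface. For $0<\ell<1$, choose
$\psi\in C_0^\infty(-\ell,\ell)$ with $\psi(0)=1$, $|\psi|\le1$, and
$|\psi'|\le2/\ell$, and define
$$
  \mathbf{a}(x')=\frac{\overline D\,\mathbf{g}(x')}{(D_+-D_-)(1+U(x',0))}, \qquad
  \F=\big(\psi'(x_3)\mathbf{a},-\psi(x_3)\diver'\mathbf{a}\big).
$$
Then $\diver\F=0$. The function
$\Theta(x_3)=(D_--D_+)^{-1}\int_{-\infty}^{x_3}\widehat D\psi'\,dx_3$ is bounded
uniformly in $\ell$ and equals $\mathbf{1}_{\{x_3>0\}}$ for $|x_3|\ge\ell$.
Since $U$ is Lipschitz continuous,
$$
  \widehat D\sigma\F=-\overline D\,\Theta'(x_3)(\mathbf{g},0)+\rr_0,
$$
where $\rr_0$ is bounded uniformly in $\ell$ and supported in a set of measure $O(\ell)$.
The divergence of the first term on the right is $-\pa_3(\overline Df\Theta)$.
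Together with \eqref{4.U}, this gives \eqref{4.steady} with
$$
  \rr=-\widehat D\na\big((1-\chi)U\big)
  +\overline Df\big(\Theta-\mathbf{1}_{\{x_3>0\}}\big)\e_3-\rr_0.
$$
The $L^2$ norm of the first term tends to zero as the cutoff radius grows, and the
$L^2$ norm of the others is $O(\ell^{1/2})$. So \eqref{4.block} can be achieved.
We denote the resulting field by $\F^{(n)}$.

{\em Step 2: The limit problem.} There is no weak solution
$v\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc}(\R^3))$ to
\begin{equation}\label{4.lim}
  \pa_tv=\diver\big(\widehat D(\na v-v\F^{(n)})\big)\ \mbox{in }\R^3\times(0,\infty),
  \quad v(0)=1, \quad |v|\le n.
\end{equation}
Indeed, for such a solution and a compactly supported Lipschitz function
$0\le\zeta\le1$, the test function $\zeta^2(v-1)$ gives
$$
  \frac{d}{dt}\|\zeta(v-1)\|_2^2\le c\|(v-1)\na\zeta\|_2^2+cn^2\|\F^{(n)}\|_2^2.
$$
We take $\zeta=(e^{-\eps|x|}-\delta)^+$, let $\delta\to0$, apply Gronwall's lemma, and
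let $\eps\to0$. This shows that $\|v(t)-1\|_2^2\le c(n)t$. Now we use Lemma
\ref{lem.stab} with $\E=\F^{(n)}$. Letting first the radius of $B$ tend to infinity,
with $\|\na\zeta\|_\infty\to0$, and then $t_0\to\infty$, we obtain
$4\pi r\le c_1n^2\|\rr\|_2^2$. This contradicts \eqref{4.block}.

{\em Step 3: The initial field.} Let $(n_k)$ be a sequence which contains every positive
integer infinitely often, and let $B(x_k,2\delta_k)$ be disjoint balls, centered on
$\{x_3=0\}$, in a compact subset of $B_0$. We set
$$
  \E^0=\sum_{k\ge1}\F_k, \qquad
  \F_k(x)=\frac{1}{R_k}\F^{(n_k)}\Big(\frac{x-x_k}{R_k}\Big).
$$
Here, $R_k\le\delta_k/k$ is chosen so small that $\F_k$ is supported in
$B(x_k,\delta_k)$ and $\|\F_k\|_2^2=R_k\|\F^{(n_k)}\|_2^2\le2^{-k}$.
Then $\E^0\in L^2(\Omega)$ is divergence-free and compactly supported.
The field $\H^0=-\mathbf{1}_{\{x_3>0\}}\e_3$ is curl-free in $B_0$.

{\em Step 4: Blow-up argument.} Assume that there exists a bounded weak solution,
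satisfying \eqref{1.exch} if $p>0$, and fix $n\in\N$ with $|\rho|+|\s|\le n$.
Along the indices $k$ with $n_k=n$, we consider
$$
  (\u_k,\m_k,\E_k)(x,t)=(\u,\m,R_k\E)(x_k+R_kx,R_k^2t), \qquad \u=(\rho,\s).
$$
On every bounded subset of $\R^3\times[0,\infty)$ and for large $k$,
\begin{equation}\label{4.uk}
  \pa_t\u_k=\diver\big(\mathbb{D}_k(\na\u_k-\u_k\otimes\E_k)\big)+O(R_k^2), \qquad
  \u_k(0)=(1,0),
\end{equation}
where $\mathbb{D}_k=D_1A(\m_k)$ for $x_3>0$ and $\mathbb{D}_k=D_2I$ for $x_3<0$.
Lemma \ref{lem.field} shows that, for bounded times,
$$
  \|\E_k(t)-\F^{(n)}\|_{L^2(B(0,k))}
  \le(R_kt)^{1/2}\|\f\|_{L^2(\Omega_T)}+R_k^2t^2\|\curl\curl\F^{(n)}\|_2\to0.
$$
If $p>0$, then \eqref{1.exch}, $\na\m^0=0$, and $\pa_t\m\in L^2(0,T;L^2(\omega))$ imply
that $\|\m(t)-\e_3\|_{L^6(\omega)}\le c\|\m(t)-\e_3\|_{H^1(\omega)}\le ct^{1/2}$.
The $L^6$ norm of $\m_k(t)-\e_3$ over $B(0,k)\cap\{x_3>0\}$ is then at most
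$c(R_kt)^{1/2}$. Thus, $\mathbb{D}_k\to D_1A(\e_3)$ boundedly and locally in measure for
$x_3>0$. If $p=0$, this is trivial, since $A=I$.

The matrices $\mathbb{D}_k$ are uniformly positive definite, and $|\u_k|\le n$.
Testing \eqref{4.uk} with $\zeta^2\u_k$, where $\zeta\in C_0^\infty(\R^3)$, we find that
$\na\u_k$ is bounded in $L^2_{\rm loc}(\R^3\times[0,\infty))$. Along a subsequence,
$\u_k$ converges weakly* in $L^\infty_{\rm loc}$ to some $\u_\infty$, and $\na\u_k$
converges weakly in $L^2_{\rm loc}$. As $\mathbb{D}_k$ and $\E_k$ converge strongly, we
can pass to the limit in the weak formulation of \eqref{4.uk}. The vector
$(1,\pm\e_3)$ is an eigenvector of the symmetric matrix $D_1A(\e_3)$ with the eigenvalue
$D_+$. Consequently, $v=(1,\pm\e_3)\cdot\u_\infty$ solves \eqref{4.lim}, which is
impossible by Step 2. \qed


\end{document}
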